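# The Sample Complexity of Black-box Stability Analysis for Switched Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much data does it take to decide whether an unknown switched linear system is stable, and is it less than it takes to identify the system? We answer both questions. Consider systems with $n$ states and $m$ modes, to be certified when they decay at rate $r<1$ with overshoot $n^{o(1)}$, and put $\alpha=\log m/(4\log(1/r))$. In the sampling model of Kenanian, Balkan, Jungers and Tabuada, $n^{\min(\alpha,1)+o(1)}$ observed transitions are necessary and sufficient. Hence bypassing identification lowers the exponent exactly when $r<m^{-1/4}$. Under bounded relative noise the complexity is $n^{2\alpha+o(1)}$, while identification needs exponentially many observations. Exact adaptive experiments have a second threshold at $r=m^{-1/2}$, where the complexity jumps from $O(\log n)$ to at least $\sqrt n$. The lower bounds hold for every method, even if the user chooses the modes.

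## 1 Introduction

A system that can be simulated but not written down has to be verified from its trajectories. We study this task for switched linear systems
$$x_{k+1}=A_{\tau(k)}x_k,\qquad x_k\in\mathbb R^n,\quad \tau(k)\in\{1,\dots,m\},\tag{1}$$
where the matrices are unknown and stability under arbitrary switching is to be decided.

An *indirect* method first identifies the matrices, which is NP-hard in the worst case when the switching is hidden [7]. Kenanian, Balkan, Jungers and Tabuada [1] proposed a *direct* method. They fit a quadratic Lyapunov function to random traces, and turn it into a confidence bound on the joint spectral radius by means of scenario optimization and spherical caps. For traces of fixed length, keeping their correction factor bounded takes a sample exponential in $n$. Later work sharpened the scenario bound [2], and treated polynomial Lyapunov functions [3], noise [4] and adaptive sampling [5]. Most recently, Vuille, Berger and Jungers [6] gave guarantees for an indirect method, also through spherical caps, and found it more economical than the direct one on a benchmark.

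These works analyze particular procedures. To our knowledge, the underlying question has remained open: *how many observations does the best procedure need, and when is this fewer than identification needs?*

An example suggests the answer. Let $x_{k+1}=(rI+(1-r)vv^T)x_k$, where $r<1$ and $v$ is a unit vector. A random unit initial state has a component of order $n^{-1/2}$ along the non-decaying direction $v$. This component dominates the norm of the state once $r^k\approx n^{-1/2}$.

Now take the inner product of two independent trajectories. The direction $v$ contributes about $1/n$, and all other directions together about $r^{2k}/\sqrt n$. So $v$ already shows when $r^k\approx n^{-1/4}$. With $m$ modes, the dangerous sequence of length $k$ may be drawn only once in $m^k$ traces. The two tests then cost $n^{2\alpha}$ and $n^{\alpha}$ traces, where
$$\alpha=\frac{\log m}{4\log(1/r)}.\tag{2}$$

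These tests discard almost all of the data. Our main result is that they are nevertheless optimal: the first with noise, and the second without noise, until it reaches the cost of identification. Up to factors $n^{o(1)}$, the number of transitions needed is as follows.

| Measurements | Deciding stability | Identifying the modes |
|---|---|---|
| Exact, non-adaptive | $n^{\min(\alpha,1)}$ | $n$ |
| Bounded relative noise | $n^{2\alpha}$ | $e^{\Omega(n)}$ |
| Exact, adaptive, $\alpha<1/2$ | $O(\log n)$ | $n$ |
| Exact, adaptive, $\alpha>1/2$ | between $n^{2\alpha/(1+2\alpha)}$ and $n^{\min(\alpha,1)}$ | $n$ |

Most of the work lies in the lower bounds for exact data, where the instability must be concealed by the dynamics itself. We plant a chain of rank-one perturbations in Gaussian matrices, along a secret switching sequence.

Several ingredients have precedents. Planted low-rank perturbations give lower bounds for matrix–vector queries [11] and for sketching norms [12]. The conditioned second-moment method is standard for such models [13], as is the Gram–Schmidt description of Gaussian products [14]. Inner products of samples are used to estimate spectral moments in [10]. The factors $m^{1/2}$ and $m^{1/4}$ are known as accuracy guarantees of white-box relaxations [9]; here they turn out to be information thresholds.

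Section 2 sets up the problem. Section 3 gives the tests, and Section 4 gives the lower bounds and the main theorem. Section 5 compares direct and indirect methods, and Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. "With high probability" (w.h.p.) means with probability tending to $1$ as $n\to\infty$. A *Gaussian block* is a $d\times d$ matrix with independent $\mathcal N(0,1/d)$ entries.

Total variation, relative entropy and the $\chi^2$ divergence satisfy $2\,\mathrm{TV}^2\le \mathrm{KL}\le\chi^2$. For a mixture $P=\mathbb E_\theta P_\theta$ and an independent copy $\theta'$ of $\theta$,
$$1+\chi^2(P,P_0)=\mathbb E_{\theta,\theta'}\int \frac{dP_\theta}{dP_0}\frac{dP_{\theta'}}{dP_0}\,dP_0.\tag{3}$$
We also use five standard facts.

**(F1)** If $x$ is uniform on the unit sphere of $\mathbb R^n$, $n\ge2$, and $\|v\|=1$, then $\mathbb P(|\langle v,x\rangle|\le t/\sqrt n)\le t$ and $\mathbb P(|\langle v,x\rangle|\ge t)\le 2e^{-nt^2/2}$.

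**(F2)** Suppose that independent Gaussian blocks are applied to successive vectors, each chosen from the earlier answers. If the vectors submitted to any one block are orthonormal, then each answer is $\mathcal N(0,I/d)$ and independent of the past.

**(F3)** (Brascamp–Lieb [15].) A density $e^{-U}$ on a convex set with $\nabla^2U\succeq C^{-1}$ has covariance at most $C$. If it is centered, applying this to its exponential tilts gives $\mathbb E e^{\langle v,y\rangle}\le e^{v^TCv/2}$.

**(F4)** (Bonami; see [16, Chapter 9].) A quadratic polynomial $X$ in independent uniform signs satisfies $\|X\|_{L^k}\le (k-1)\|X\|_{L^2}$ for $k\ge2$. In particular, $\mathbb Ee^X\to1$ if $\|X\|_{L^2}\to0$.

**(F5)** (Tropp [17, Theorem 2.3], after symmetric dilation.) Let $g_i$ be standard normal and independent of the past, and let $C_i$ be $p\times p$ matrices determined by the past. The probability that, for some $k$,
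$$\Big\|\sum_{i\le k}g_iC_i\Big\|\ge t,\qquad \Big\|\sum_{i\le k}C_iC_i^T\Big\|\le\sigma^2,\qquad \Big\|\sum_{i\le k}C_i^TC_i\Big\|\le\sigma^2$$
is at most $2pe^{-t^2/(2\sigma^2)}$.

### 2.2 Stability of Switched Linear Systems

Let $\mathcal M=(A_1,\dots,A_m)$; repetitions are allowed. For a word $w=w_1\cdots w_l$, write $A_w=A_{w_l}\cdots A_{w_1}$, and let $\rho_l=\max_{|w|=l}\|A_w\|$. The *joint spectral radius* is $\rho(\mathcal M)=\inf_l\rho_l^{1/l}$. System (1) is asymptotically stable under arbitrary switching if and only if $\rho(\mathcal M)<1$ [8].

**Definition 1.** The system is *$(\kappa,r)$-stable* if $\rho_l\le\kappa r^l$ for all $l$. We call $r$ the rate and $\kappa\ge1$ the overshoot.

Every system with $\rho(\mathcal M)<r$ is $(\kappa,r)$-stable for some $\kappa$. If $P\succ0$ and $A_j^TPA_j\preceq r^2P$ for all $j$, one can take $\kappa^2$ to be the condition number of $P$.

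### 2.3 Problem Formulation

We distinguish three kinds of experiment, each more powerful than the previous one.

- **Passive**, as in [1]. We observe $N$ independent traces $(x_{i,0},\dots,x_{i,l})$. Initial states are uniform on the unit sphere. Modes are independent, uniform and hidden.
- **Planned.** The user chooses initial states and switching sequences of any lengths, possibly at random, before seeing any data.
- **Adaptive.** Every such choice may depend on all earlier observations.

The *cost* of an experiment is its total number of transitions. Measurements are either *exact* or *$\eta$-noisy*, with $0<\eta<1$. In the noisy case, each state $x_k$ with $k\ge1$ is reported with an arbitrary error of norm at most $\eta\|x_k\|$.

**Problem 1.** Fix $m\ge2$, $r\in(0,1)$ and a confidence level $\beta\in(1/2,1)$. Find the least cost of a test that, with probability at least $\beta$, accepts any given $(\kappa,r)$-stable system and rejects any given system with $\rho(\mathcal M)\ge1$.

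No limit is placed on computation. Constants in $O(\cdot)$ may depend on the fixed parameters, but not on $n$ or $\kappa$. We set $\delta=(1-\beta)/5$. The following procedure will turn out to have the optimal exponent for exact passive data when $\alpha\le1$.

**Algorithm 1 (Pair test).**

*Input:* $N=2\lceil m^l\log(1/\delta)\rceil$ passive traces of length $l$.

*Compute:* $Y=\max_{i<i'}|\langle x_{i,l},x_{i',l}\rangle|$.

*Output:* $\bar\rho=(nY/\delta^2)^{1/(2l)}$. Accept if $\bar\rho<1$.

## 3 Probabilistic Stability Guarantees

The output of Algorithm 1 is a valid confidence bound for every system. Definition 1 is needed only to say when it falls below $1$.

**Theorem 1.** For every system, with probability at least $\beta$,
$$\rho(\mathcal M)\le\bar\rho\le\rho_l^{1/l}\big(2n\delta^{-4}\log(N^2/\delta)\big)^{1/(4l)}.$$
Hence $O\big((n\kappa^4\log(n\kappa))^{\alpha}\big)$ exact passive traces of length $O(\log(n\kappa))$ solve Problem 1.

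*Proof.* Choose $w$ of length $l$ with $\|A_w\|=\rho_l$, and let $v$ be a top right singular vector of $A_w$. Except with probability $2\delta$, each half of the sample contains a trace driven by $w$. Let $x,x'$ be the initial states of the first such trace in each half. They are independent and uniform. Applying (F1) twice, except with probability $2\delta$,
$$Y\ge|\langle A_w^TA_wx,x'\rangle|\ge\frac{\delta}{\sqrt n}\|A_w^TA_wx\|\ge\frac{\delta}{\sqrt n}\rho_l^2|\langle v,x\rangle|\ge\frac{\delta^2\rho_l^2}{n}.$$
Thus $\bar\rho\ge\rho_l^{1/l}\ge\rho(\mathcal M)$.

Each inner product in $Y$ has the form $\langle z,x_{i',0}\rangle$, where $z$ is independent of $x_{i',0}$ and $\|z\|\le\rho_l^2$. By (F1) and a union bound, $Y\le\rho_l^2\sqrt{2\log(N^2/\delta)/n}$ except with probability $\delta$. This gives the second inequality.

For a $(\kappa,r)$-stable system, the right-hand side is below $1$ as soon as $r^{-4l}>2n\kappa^4\delta^{-4}\log(N^2/\delta)$. Take the least such $l$ and use $m^l=(r^{-4l})^\alpha$. ∎

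With noise we use norms instead. This is essentially the cap argument of [1], with $P=I$ and long traces.

**Proposition 1.** With $\eta$-noisy measurements, $O((n\kappa^2)^{2\alpha})$ passive traces of length $O(\log(n\kappa))$ solve Problem 1.

*Proof.* Take $N$ as above, and let $Y'$ be the largest reported norm at time $l$. One application of (F1) shows that, with probability at least $\beta$,
$$(1-\eta)\delta\rho_l/\sqrt n\le Y'\le(1+\eta)\rho_l.$$
Accept if $Y'<(1-\eta)\delta/\sqrt n$, and take the least $l$ with $(1+\eta)\kappa r^l<(1-\eta)\delta/\sqrt n$. ∎

The indirect method has the following elementary guarantee.

**Proposition 2.** W.h.p., $2m^2n$ exact passive transitions determine the set of modes.

*Proof.* Use traces of length $1$. W.h.p. each mode occurs at least $mn$ times, and any $n$ initial states are linearly independent. A matrix that fits $mn$ transitions agrees with one mode on $n$ of them, so it equals that mode. The modes are therefore exactly the matrices that fit at least $mn$ transitions. ∎

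An adaptive user can explore many switching sequences at once by adding their outputs.

**Theorem 2.** If $\alpha<1/2$, that is, $r\sqrt m<1$, then an exact adaptive experiment of cost $O(\log(n\kappa))$ solves Problem 1.

*Proof.* Draw $z_0$ uniformly on the sphere, and compute
$$z_{k+1}=\sum_{j=1}^m\zeta_{k,j}A_jz_k,$$
where the $\zeta_{k,j}$ are independent and uniform on the complex unit circle. Each step costs $2m$ real transitions. Fix $p\in(0,1/2]$ with $r\sqrt m<e^{-4p}$, and accept if $\|z_l\|\le e^{-4pl}$.

For a $(\kappa,r)$-stable system, $\mathbb E\|z_l\|^2=\mathbb E\sum_{|w|=l}\|A_wz_0\|^2\le\kappa^2(mr^2)^l$. It is therefore rejected with probability at most $\kappa^2(mr^2e^{8p})^l$.

Suppose now that $\rho(\mathcal M)\ge1$. Choose a word $w$ of length $l$ and a unit vector $y$ with $\|A_w^Ty\|\ge1$. Put $f_k=y^TA_{w_l}\cdots A_{w_{k+1}}z_k$. Then $f_{k+1}/f_k=\zeta+c$, where $\zeta=\zeta_{k,w_{k+1}}$ is independent of $c$ and of the past. For $|c|\le1$, Parseval's identity gives
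$$\mathbb E_\zeta|\zeta+c|^{-p}=\sum_{i\ge0}\binom{-p/2}{i}^2|c|^{2i}\le1+2p^2,$$
since $\big|\binom{-p/2}{i}\big|\le\frac p{2i}(ei)^{p/2}$ for $i\ge1$. Factoring out $|c|$ gives the same bound for $|c|>1$.

So $\mathbb E|f_l/f_0|^{-p}\le e^{2p^2l}$. By Markov's inequality and (F1), $\|z_l\|\ge|f_l|\ge e^{-3pl}\delta/\sqrt n$ except with probability $e^{-p^2l}+\delta$. A sufficiently large multiple $l$ of $\log(n\kappa)$ makes both error probabilities at most $1-\beta$. ∎

## 4 Lower Bounds for All Methods

### 4.1 Noisy Measurements

**Theorem 3.** With $\eta$-noisy measurements and any $\kappa\ge1$, every test for Problem 1, even an adaptive one, has cost at least $n^{2\alpha}/(\log n)^{O(1)}$.

*Proof.* The stable system has $A_j=rI$ for all $j$. Let $L$ be the least integer with $r^{-L}\ge\sqrt n/\log^2n$. Draw a uniform word $w_0\cdots w_{L-1}$ and a uniform orthonormal family $v_0,\dots,v_{L-1}$, indexed modulo $L$. Let $\Pi$ project onto its span, and put
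$$A_j'=r(I-\Pi)+\sum_{t:\,w_t=j}v_{t+1}v_t^T.$$
The product along $w$ fixes $v_0$, so this second system has joint spectral radius at least $1$.

Run a test of cost $q\le n^{2\alpha}$ on the first system, without errors. Its choices are independent of $w$ and the $v_t$. By (F1), w.h.p. all its initial states satisfy $\|\Pi x_0\|\le\sqrt{L/n}\,\log n\,\|x_0\|$. Except with probability $qLm^{-L}$, none of its switching sequences begins with a cyclic shift of $w$.

On these events, apply the same choices to the second system. Its states satisfy
$$\|x_k-r^kx_0\|\le 2\|\Pi x_0\|\quad(k<L),\qquad \|x_k-r^kx_0\|=r^k\|\Pi x_0\|\quad(k\ge L).$$
Both quantities are $o(r^k\|x_0\|)$. So $r^kx_0$ is an admissible noisy report, and the test can be shown identical data in the two cases. Correctness forces $qLm^{-L}\ge2\beta-1-o(1)$. Finally, $m^L\ge n^{2\alpha}/(\log n)^{8\alpha}$. ∎

### 4.2 A Hidden Unstable Cycle

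With exact data the previous pair of systems is easy to tell apart, so we need a different one. Fix constants $0<a<r$ and $s>1/a$, which will later tend to $r$ and $1/r$. Put
$$\alpha_s=\frac{\log m}{4\log s},\qquad L=\lceil\log^2n\rceil,\qquad K=\lceil3\log n\rceil,\qquad d=\Big\lfloor\frac n{L+K}\Big\rfloor.$$
Split the state into $L+K$ *layers* of dimension $d$, indexed cyclically. Any remaining coordinates are sent to zero. Mode $j$ maps layer $t$ to layer $t+1$ by a matrix $aB_{t,j}$.

Draw independently Gaussian blocks $G_{t,j}$, a uniform word $w_0\cdots w_{L+K-1}$, and vectors $u_0,\dots,u_L$ uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$. We define two random systems, $H_0$ and $H_1$.

- For $t\ge L$, both have $B_{t,w_t}=G_{t,w_t}$, and $B_{t,j}=0$ for $j\ne w_t$. These blocks form the *gate*.
- For $t<L$, both have $B_{t,j}=G_{t,j}$ for $j\ne w_t$.
- For $t<L$, the *marked* block $B_t:=B_{t,w_t}$ equals $G_{t,w_t}$ under $H_0$, and $G_{t,w_t}+\frac sd u_{t+1}u_t^T$ under $H_1$.

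**Lemma 1.** There is a constant $\kappa_0=\kappa_0(a,r)$ such that, w.h.p., $H_0$ is $(\kappa_0,r)$-stable and $H_1$ has joint spectral radius greater than $1$.

*Proof.* *i)* Choose $\varepsilon>0$ with $ae^\varepsilon<r$, and let $p=\lceil\varepsilon d\rceil$. Let $F$ be a product of $k$ independent Gaussian blocks and $x$ a unit vector. Then $\|Fx\|^2$ is a product of $k$ independent variables $\chi_d^2/d$, each with $p$-th moment $\prod_{i<p}(1+2i/d)\le e^{\varepsilon p}$. Hence
$$\mathbb P\big(\|Fx\|^2\ge10^{1/\varepsilon}e^{\varepsilon k}\big)\le10^{-d}.$$
A $1/2$-net with at most $5^d$ points gives $\|F\|\le\kappa_0e^{\varepsilon k}$, where $\kappa_0=2\cdot10^{1/(2\varepsilon)}$, except with probability $2^{-d}$.

There are $e^{o(d)}$ products of at most $L+K$ consecutive blocks, and each is zero or has independent factors. So w.h.p. $\rho_k\le\kappa_0(ae^\varepsilon)^k$ under $H_0$ for all $k\le L+K$. For large $n$ this includes $\rho_{L+K}\le r^{L+K}$. Submultiplicativity then gives $\rho_k\le\kappa_0r^k$ for every $k$.

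*ii)* Under $H_1$, let $x_0=u_0/\sqrt d$, $x_{t+1}=B_{t,w_t}x_t$ and $c_t=\langle u_t,x_t\rangle/\sqrt d$. Since $G_{t,w_t}$ is independent of $x_t$ and $u$, w.h.p., for all $t<L$,
$$c_{t+1}\ge sc_t-d^{-1/4}\|x_t\|,\qquad \|x_{t+1}\|\le s|c_t|+(1+d^{-1/4})\|x_t\|.$$
Induction gives $\|x_t\|\le\frac{2s}{s-1}c_t$, and then $c_L\ge(1-o(1))s^L$. W.h.p. each gate block changes $\|x_t\|$ by a factor $1\pm d^{-1/4}$. So the product $F$ of the first $L+K-1$ blocks along $w$ has norm at least $s^L/2$.

The last block $G$ is independent of $F$. Given $F$, the trace of $GF$ is $\mathcal N(0,\|F\|_F^2/d)$, so w.h.p. it has modulus at least $s^L/d$. Thus $A_w$ has an eigenvalue of modulus at least $a^K(as)^L/d^2$, which tends to infinity. ∎

Suppose that orthonormal queries are submitted to each block, as in (F2). Given $u$ and $w$, a query $x$ to the marked block $B_t$ with answer $z$ contributes the factor
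$$\exp\Big(s\langle u_t,x\rangle\langle u_{t+1},z\rangle-\tfrac{s^2}{2}\langle u_t,x\rangle^2\Big)\tag{4}$$
to the likelihood ratio of $H_1$ to $H_0$. Other queries contribute nothing. This has the following consequence.

**Property 1.** Fix $w$. Let $V_t$ be subspaces, determined by the observations so far, that contain all queries and answers lying in layer $t$. Condition on the observations and on the projections of the $u_t$ onto the $V_t$. Then the remaining components of the $u_t$ are independent, and uniform on spheres of radius at most $\sqrt d$ in $V_t^\perp$.

### 4.3 Planned Experiments

A *run* consists of layers $0\le b<c\le L$ and a *root* $v\in\mathbb R^d$. Its length is $c-b$. Observing the run means observing $B_t\cdots B_bv$ for all $b\le t<c$. The following lemma is proved in the Appendix.

**Lemma 2.** Fix $\varepsilon>0$. Consider runs with deterministic roots and lengths $k_i$ such that $\sum_is^{4k_i}\le d^{1-\varepsilon}$. The laws of their observations under $H_0$ and $H_1$ are at total variation distance $o(1)$, uniformly in the runs.

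**Theorem 4.** Fix $\varepsilon>0$. For any exact planned experiment of cost $q\le n^{\min(\alpha_s,1)-\varepsilon}$, the laws of the data under $H_0$ and $H_1$ are at total variation distance $o(1)$.

*Proof.* Condition on the plan, and put $Q=qL^3$.

*i) The plan matches little of $w$.* The gate word $w_L\cdots w_{L+K-1}$ occurs inside a planned switching sequence with probability at most $qm^{-K}=o(1)$. For $k\le L$, count the pairs (position in a planned sequence, layer $t\le L-k$) at which the next $k$ planned modes are $w_t,\dots,w_{t+k-1}$. The expected count is at most $qLm^{-k}$. By Markov's inequality, with probability at least $1-1/L$ the count is at most $Qm^{-k}$ for every $k$.

Fix a word $w$ with these bounds and whose gate word does not occur. Reveal it to the user, together with the gate matrices.

*ii) Runs.* Each trace splits into *threads*, one for each layer of its initial state. A thread that reaches layer $L$ vanishes before leaving the gate. So each thread makes at most one passage through the layers $0,\dots,L$, and it begins this passage with a known vector.

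Cut these passages into maximal sequences of marked blocks. They are runs, whose layers depend only on the plan and $w$. At most $Qm^{-k}$ of them have length $k$, and none if $m^k>Q$. Hence, for large $n$,
$$\sum_is^{4k_i}\le\sum_{k\le L,\ m^k\le Q}Q(s^4/m)^k\le LQ^{\max(1,1/\alpha_s)}\le d^{1-\varepsilon/2}.$$

*iii) Independent roots.* Some roots are outputs of unmarked blocks, and so depend on earlier marked blocks. We replace them.

Consider an unmarked block $G_{t,j}$ with $t<L$. It has at most $q\le d$ inputs. Order them by decreasing length of the run that their output starts, counting length $0$ if there is none. Write the matrix of inputs as $UC$, where $U$ has orthonormal columns and $C$ is upper triangular. The outputs are $\Xi C$, where $\Xi=G_{t,j}U$.

The inputs depend only on earlier layers. Conditioning layer by layer, the matrices $\Xi$ are therefore independent Gaussian matrices, independent of all marked blocks, under either hypothesis.

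Use the $i$-th column of $\Xi$ as the root in place of the $i$-th output. That output is a combination of the first $i$ columns, all of which now start runs at least as long as its own. So the original data can be rebuilt, layer by layer, from the matrices $\Xi$ and the observations of the new runs. The rule for doing so is the same under $H_0$ and $H_1$. Condition on the matrices $\Xi$ and apply Lemma 2. ∎

### 4.4 Adaptive Experiments

An adaptive user can combine observed states, so the data no longer split into runs. What survives is that answers from different modes are almost orthogonal. This limits how much of a typical word the user can have followed.

**Theorem 5.** Suppose that $s^2<m$, and fix $\varepsilon>0$. For any exact adaptive experiment of cost $q\le n^{2\alpha_s/(1+2\alpha_s)-\varepsilon}$, the laws of the data under $H_0$ and $H_1$ are at total variation distance $o(1)$.

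*Proof.* Reveal the gate, and condition on it and on the user's randomness. A transition amounts to one block query in each layer $t<L$. We process these one at a time, and may assume that the queries to each block are orthonormal. Put
$$\gamma=\frac1{2\alpha_s}<1,\qquad Q=qL^3,\qquad W=(L+1)^2Q^\gamma,\qquad S=(L+1)^2Q.$$
Then $s^2=m^\gamma$ and, for large $n$,
$$W^2\le WS\le d^{1-\varepsilon/2}.\tag{5}$$

*i) The explored dynamics.* Let $V_t$ be the current span of the queries and answers lying in layer $t$, so that $\dim V_t\le2q$. Let $V=\bigoplus_{t\le L}V_t$. When a query $x_i$ in layer $t$ returns $z_i$, write
$$z_i=\Pi_iz_i+(1+\lambda_i)e_i.$$
Here $\Pi_i$ projects onto $V_{t+1}$ as it was before the answer, and $e_i$ is the normalized remainder. The $e_i$ are orthonormal. Summing over the queries to marked blocks answered so far, define operators on $V$ by
$$M=\sum z_ix_i^T,\qquad E=\sum e_ix_i^T,\qquad D=I-sE,\qquad T=(D^T)^{-1}=\sum_{k=0}^L(sE^T)^k.$$
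Later vectors $e_i$ are orthogonal to the current $V$. Hence $Tv$ *never changes once $v$ belongs to $V$*. In particular, $\|T\|$ and $\|T\|_F$ are nondecreasing in time.

Call the history *regular* if
$$\|T\|^2\le W,\qquad\|T\|_F^2\le S,\qquad\|T(M-E)T^T\|\le\frac1{8s}.\tag{6}$$

*ii) Under $H_0$, w.h.p. the history is always regular.* Under $H_0$ the history is independent of $w_0,\dots,w_{L-1}$. At the final time, let $E_{t,j}=\sum e_ix_i^T$, summed over the queries to block $(t,j)$. The operator $\sum_jE_{t,j}E_{t,j}^T$ is an orthogonal projection of rank at most $q$. Summing over the letters one after another, starting with the first, gives
$$\mathbb E_w\|E_{t+k-1,w_{t+k-1}}\cdots E_{t,w_t}\|_F^2\le qm^{-k}.$$
With probability at least $1-1/L$, all these squared norms are at most $Qm^{-k}$. Also $\|E\|\le1$. Therefore
$$s^{2k}\|E^k\|^2\le m^{\gamma k}\min(1,Qm^{-k})\le Q^\gamma,\qquad \|T\|_F^2\le2qL+L^2Q\le S.$$
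This proves the first two conditions of (6) at all times.

For the third, fix $w$ and write
$$T(M-E)T^T=\sum(T\Pi_iz_i)(Tx_i)^T+T\Big(\sum\lambda_ie_ix_i^T\Big)T^T.$$
By (F2), w.h.p. all $\lambda_i$ are $O(q/d+d^{-1/2}\log n)$. On the event just obtained, the second term is then $o(1)$ by (5).

In the first term, expand $\Pi_iz_i$ in an orthonormal basis $(f_b)$ of the range of $\Pi_i$. This gives a series as in (F5), with coefficients $d^{-1/2}(Tf_b)(Tx_i)^T$. The marked queries are orthonormal in $V$, so both quadratic variations are at most $\|T\|^2\|T\|_F^2/d\le d^{-\varepsilon/2}$. By (F5), w.h.p. this term is $o(1)$ at all times.

*iii) A regular history gives a log-concave posterior.* Fix $w$ and work under $H_1$, just after a query has been added to $V$ and before it is answered. Let $y=(y_t)$ be the projection of $u$ onto $V$. By (4), its posterior log-density is, up to a constant,
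$$\sum_t\frac{d-\dim V_t-2}{2}\log\Big(1-\frac{\|y_t\|^2}{d}\Big)+s\,y^TMy-\frac{s^2}2\,y^TE^TEy.$$
This function is even. By (5) and (6), the negative of its Hessian is at least
$$D^TD-s(M-E)-s(M-E)^T-\frac{2q+2}{d}I\ \succeq\ \frac12D^TD.$$
By (F3), $\operatorname{Cov}(y)\preceq2T^TT$ and $\mathbb Ee^{\langle v,y\rangle}\le e^{\|Tv\|^2}$.

*iv) The next answer is almost pure noise.* Only a query $x$ to a marked block $B_t$ matters. Put $h=\langle u_t,x\rangle$. Given $u$, the scaled answer $\sqrt d\,z$ is $\mathcal N(shu_{t+1}/\sqrt d,\,I)$.

Condition the posterior on $|h|\le\|Tx\|\log n$ and $\|y\|^2\le S\log^2n$. By *iii)*, applied to $x$ and to an orthonormal basis of $V$, this discards probability $n^{-\omega(1)}$. By (3), the resulting law of the answer satisfies
$$1+\chi^2=\mathbb Ee^X,\qquad X=\frac{s^2}d\,hh'\langle u_{t+1},u_{t+1}'\rangle,$$
where primes denote an independent copy.

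Property 1 and the covariance bound give
$$\mathbb EX=\frac{s^2}d\|\mathbb E\,hu_{t+1}\|^2=O\big(W\|Tx\|^2/d\big).$$
The variable $\langle u_{t+1},u'_{t+1}\rangle$ is sub-Gaussian with variance parameter $O(d)$. Indeed, its part inside $V$ has parameter $O(WS\log^2n)$ by *iii)*, and its part outside $V$ has parameter $O(d)$ by Property 1 and (F1). Moreover $|hh'|\le\|Tx\|^2\log^2n=o(\sqrt d)$. Hence $\mathbb EX^2e^{|X|}=O(\|Tx\|^4\log^4n/d)$. Since $e^X\le1+X+X^2e^{|X|}$,
$$\chi^2=O\big(W\|Tx\|^2\log^4n/d\big).$$

*v) Conclusion.* Stop the experiment when regularity first fails. Before that time, $\sum_i\|Tx_i\|^2\le S$ over the marked queries. Generating the answers from the conditioned posteriors changes the stopped law under $H_1$ by $o(1)$ in total variation. By the chain rule, the modified law has relative entropy $O(WS\log^4n/d)=o(1)$ with respect to the stopped law under $H_0$. This holds uniformly in $w$. By *ii)*, the probability of stopping under $H_0$, averaged over $w$, is $o(1)$. ∎

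### 4.5 Main Theorem

**Theorem 6.** Fix $m\ge2$, $r\in(0,1)$, $\beta\in(1/2,1)$ and $\eta\in(0,1)$, and define $\alpha$ by (2). Let $\kappa=\kappa_n\to\infty$ with $\kappa_n=n^{o(1)}$. The least cost in Problem 1 is as follows.

1. With exact measurements it is $n^{\min(\alpha,1)+o(1)}$, for passive and for planned experiments.
2. With $\eta$-noisy measurements it is $n^{2\alpha+o(1)}$, for passive, planned and adaptive experiments.
3. With exact measurements and adaptive experiments it is $O(\log n)$ if $\alpha<1/2$, and at least $n^{2\alpha/(1+2\alpha)-o(1)}$ if $\alpha>1/2$.

*Proof.* The upper bounds are Theorems 1 and 2 and Propositions 1 and 2. The noisy lower bound is Theorem 3.

For the exact lower bounds, fix $a<r$ and $s>1/a$. For large $n$ we have $\kappa_n\ge\kappa_0$. By Lemma 1, the acceptance probabilities of a valid test under $H_0$ and $H_1$ then differ by at least $2\beta-1-o(1)$. So its cost exceeds the bound of Theorem 4 if it is planned, and that of Theorem 5 if it is adaptive and $s^2<m$. Now let $\varepsilon\to0$, $a\to r$ and $s\to1/r$, so that $\alpha_s\to\alpha$. When $\alpha>1/2$, the condition $s^2<m$ eventually holds. ∎

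**Remark 1.** The proof shows that a sufficiently large constant overshoot already gives the exact lower bounds, up to any prescribed loss in the exponent.

## 5 Application to Direct and Indirect Methods

Say that a procedure *identifies* a system if, with probability at least $\beta$, it returns the set of modes to within Hausdorff distance less than $r$ in operator norm.

**Proposition 3.** Identifying all $(1,r)$-stable systems costs at least $n$ with exact measurements, and at least $(\beta-\frac12)e^{\eta^2n/8}$ with $\eta$-noisy measurements. Both bounds hold for adaptive experiments.

*Proof.* Let all modes equal $rO$, with $O$ a uniform orthogonal matrix. After fewer than $n$ transitions, some unit vector $v$ is orthogonal to every state that has been multiplied by $O$. The posterior is invariant under $O\mapsto O(I-2vv^T)$, which moves the modes by $2r$. So the success probability is at most $1/2$.

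With noise, compare $rI$ with $r(I-2vv^T)$ for a uniform unit vector $v$. A trace of the second system can be reported as $r^kx_0$ whenever $|\langle v,x_0\rangle|\le\eta\|x_0\|/2$. By (F1), an experiment of cost $q$ can be shown identical data except with probability $2qe^{-\eta^2n/8}$. This probability must be at least $2\beta-1$. ∎

Together with Theorem 6, this settles the comparison of sample complexities for the model of [1].

- With exact data and $r<m^{-1/4}$, the pair test certifies stability from fewer transitions than there are state variables.
- With exact data and $r\ge m^{-1/4}$, no method improves on identification by more than a factor $n^{o(1)}$.
- With bounded relative noise, deciding stability has polynomial cost at every rate, whereas identification has exponential cost.

**Remark 2.** Long traces are essential with noise. In the example of the Introduction, a trace of length $l$ can be reported as $r^kx_0$ whenever $|\langle v,x_0\rangle|\le\eta r^l\|x_0\|$. By the same argument, a test restricted to such traces needs at least $(\beta-\frac12)\exp(n\eta^2r^{2l}/2)$ of them. In this noise model, no refinement of a one-step method can avoid exponential dependence on $n$.

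## 6 Conclusions

The amount of data needed to decide stability of a black-box switched linear system is governed by one number, $\alpha$. We determined the exponent for passive and planned experiments with exact data, and for all experiments with bounded relative noise.

The result for exact adaptive experiments is less complete. We located the threshold between logarithmic and polynomial cost at $\alpha=1/2$. Above it, the exponents $2\alpha/(1+2\alpha)$ and $\min(\alpha,1)$ agree only in the limits $\alpha\to1/2$ and $\alpha\to\infty$. Closing this gap is left open, as are the critical case $\alpha=1/2$ and the sharp dependence on an overshoot polynomial in $n$. Our lower bounds concern large $n$ with $m$ and $r$ fixed, and they do not rank methods on small benchmarks.

## Appendix: A Result on Chains of Gaussian Blocks

*Proof of Lemma 2.* Let run $i$ go from layer $b_i$ to layer $c_i$, numbered so that $c_1\ge c_2\ge\cdots$. There are at most $d^{1-\varepsilon}$ runs.

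*i) A moving frame.* We process the runs in order. For run $i$ and each $t\in[b_i,c_i]$, we add to layer $t$ a unit vector $e_{t,i}$ orthogonal to those already there. Choose $e_{b_i,i}$ so that the root lies in the span of the frame of its layer. For $t=b_i,\dots,c_i-1$, submit $e_{t,i}$ to $B_t$ and define $e_{t+1,i}$ by Gram–Schmidt:
$$B_te_{t,i}=\sum_{j\le i}R_{t,j,i}\,e_{t+1,j},\qquad R_{t,i,i}>0.$$
The sum is over the runs that meet layer $t+1$.

An earlier run that meets a layer $t<c_i$ does not end there. So $B_t$ is known on the span of the current frame in layer $t$, and maps it into the span of the frame in layer $t+1$. The answers therefore determine the observation of run $i$, and it suffices to compare their laws.

Under $H_0$, (F2) shows that the entries of $R$ are independent. Those with $j<i$ are $\mathcal N(0,1/d)$. Those with $j=i$ are distributed as $\chi_\nu/\sqrt d$, with deterministic degrees of freedom $\nu\ge d-d^{1-\varepsilon}$.

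*ii) The law under $H_1$.* Put $h_{t,i}=\langle u_t,e_{t,i}\rangle$. Under $H_0$, rotation invariance makes $h$ independent of the answers, with a law $\pi$ invariant under all sign changes. By (4), the likelihood ratio given $u$ is
$$\Lambda(h,R)=\exp\Big(\sum\theta_{t,j,i}R_{t,j,i}-\frac{s^2}2\sum_i\sum_{b_i\le t<c_i}h_{t,i}^2\Big),\qquad\theta_{t,j,i}=s\,h_{t,i}h_{t+1,j}.$$
The likelihood ratio of the answers is $\int\Lambda\,d\pi$, a function of $R$ alone. So it suffices to compare the laws of $R$. Under $H_1$, the pair $(h,R)$ has density $\Lambda$ with respect to its product law under $H_0$. Two facts follow.

- Given $h$, the entries of $R$ are independent, and each has its $H_0$ law exponentially tilted by the corresponding $\theta$.
- The law of $h$ is unchanged when all coordinates of one run change sign. Indeed, integrating out an entry with $j<i$ gives $e^{\theta^2/(2d)}$, which is even in $\theta$, and the sign change leaves every $\theta_{t,i,i}$ fixed.

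*iii) The size of $h$ under $H_1$.* By Property 1 and (F1), w.h.p. $|h_{b_i,i}|\le\log d$ for all $i$. Given $u$ and the past, the answer to $e_{t,i}$ is
$$z=\xi/\sqrt d+s\,h_{t,i}u_{t+1}/d,\qquad\xi\sim\mathcal N(0,I).$$
Let $z^\perp$ be its component orthogonal to the current frame. W.h.p., for every query,
$$|\langle u_{t+1},z^\perp\rangle|\le\log d+s|h_{t,i}|,\qquad\|z^\perp\|\ge1-d^{-\varepsilon}-d^{-1/4}-s|h_{t,i}|/\sqrt d.$$
Now $h_{t+1,i}=\langle u_{t+1},z^\perp\rangle/\|z^\perp\|$, and $s^{k_i}\le d^{1/4}$. Induction along each run gives, w.h.p.,
$$|h_{t,i}|\le J_i:=s^{k_i}\log^2d\qquad\text{for all }t,i.$$
Condition on this event. This changes the law of $R$ by $o(1)$ and preserves both facts in *ii)*. By hypothesis,
$$\sigma:=\frac{s^2L}{d}\sum_iJ_i^4=o(1).$$

*iv) The second moment.* Let $h'$ be an independent copy of $h$, with tilts $\theta'$. For each entry of $R$, let $\psi$ be its logarithmic moment generating function under $H_0$. By (3),
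$$1+\chi^2=\mathbb E\exp\sum_{\text{entries}}\big(\psi(\theta+\theta')-\psi(\theta)-\psi(\theta')\big).$$

For $j=i$, the tilted densities are proportional to $x^{\nu-1}e^{\theta x-dx^2/2}$ on $x>0$. So $0\le\psi''\le1/d$ by (F3), and the summand is at most $|\theta\theta'|/d$. These terms add up to at most $\sigma$.

For $j<i$, the summand equals $\theta\theta'/d$. Multiply the coordinates of each run $i$ in $h$ by an independent uniform sign $\epsilon_i$, which does not change the law of $h$. Given $h$ and $h'$, these terms then add up to
$$X=\sum_{j<i}C_{ji}\,\epsilon_j\epsilon_i,\qquad|C_{ji}|\le\frac{s^2L}{d}J_j^2J_i^2.$$
Thus $\|X\|_{L^2}\le\sigma$, and (F4) gives $\mathbb E_\epsilon e^X=1+o(1)$ uniformly in $h$ and $h'$. Hence $\chi^2=o(1)$. ∎
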